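\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\h}{{\bm h}}
\newcommand{\bx}{{\bm\xi}}
\newcommand{\be}{{\bm\eta}}
\newcommand{\bb}{{\bm b}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bd}{{\bm d}}
\newcommand{\bq}{{\bm q}}
\newcommand{\Ut}{\tilde U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\bm{\mathcal P}}
\newcommand{\cQ}{\bm{\mathcal Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

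\title[Hyperbolic Cahn--Hilliard equation with arbitrary relaxation time]{Slow channel and exit times for the hyperbolic Cahn--Hilliard equation with arbitrary relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transition layers for the hyperbolic relaxation of the Cahn--Hilliard equation on an interval with Neumann boundary conditions. We prove that the layered states are surrounded by a slow channel whose constants do not depend on the relaxation time $\tau\in(0,\infty)$. The initial datum may differ from a layered state by a fixed small fraction of the energy of one layer, and the initial velocity need not have zero mean. We justify the second order system of ODEs derived formally by Folino, Lattanzio and Mascia, including its quadratic term. When one interval dominates the interaction, we determine the exit time up to a factor $1+o(1)$, uniformly in $\tau$.
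\end{abstract}

\maketitle

\section{Introduction}
The \emph{Cahn--Hilliard equation} \cite{CH},
\begin{equation}\label{eq:CH}
u_t=\left(-\e^2u_{xx}+F'(u)\right)_{xx},
\end{equation}
describes the separation of a binary mixture into two phases. If the flux responds to the gradient of the chemical potential with a delay $\tau>0$, as proposed by Galenko \cite{Gal}, one obtains its \emph{hyperbolic relaxation}
\begin{equation}\label{eq:hyp}
\tau u_{tt}+u_t=\left(-\e^2u_{xx}+F'(u)\right)_{xx},\qquad x\in(0,1),\ t>0.
\end{equation}
We consider \eqref{eq:hyp} with the boundary and initial conditions
\begin{equation}\label{eq:bc}
u_x=u_{xxx}=0\ \text{ at }x=0,1,\qquad u(\cdot,0)=u_0,\quad u_t(\cdot,0)=u_1.
\end{equation}
The parameter $\e>0$ is small, and $F\in C^4(\R)$ satisfies
\begin{equation}\label{eq:F}
F(\pm1)=F'(\pm1)=0,\qquad A_\pm^2:=F''(\pm1)>0,\qquad F(u)>0\ \text{ for }u\ne\pm1,
\end{equation}
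with $A_\pm>0$.

We first recall what is known. Solutions of \eqref{eq:CH} with several transitions between $-1$ and $+1$ evolve exponentially slowly. The dynamical approach of Carr and Pego \cite{CP} and Fusco and Hale \cite{FH} was applied to \eqref{eq:CH} in \cite{ABF,BX}. It yields a first order system $\h'=\cP(\h)$ for the positions $\h=(h_1,\dots,h_{N+1})$ of the layers; see also \cite{SWa}. The energy approach of Bronsard and Kohn \cite{BK} was applied in \cite{BH,Gr}. On the torus, Scholtes and Westdickenberg \cite{SW} treated data at order one distance from the slow manifold and obtained the sharp exponent in the time scale.

For \eqref{eq:hyp}, Folino, Lattanzio and Mascia proved slow motion by the energy approach in \cite{FLM1} and by the dynamical approach in \cite{FLM2}. The latter paper is our starting point. Its main result \cite[Theorem 3.3]{FLM2} assumes that $u_1$ has zero mean and that the datum lies in a channel of exponentially small width around a manifold of layered states $u^\h$. It states that
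\begin{equation}\label{eq:old}
\|u-u^\h\|_{L^\infty}\le C\e^{-5/2}e^{-A\ell/\e},\qquad |\h'|\le C\e^{-2}\tau^{-1/2}e^{-A\ell/\e},
\end{equation}
where $A=\min A_\pm$ and $\ell$ is the least distance between layers. These bounds hold until $\ell$ reaches a threshold larger than a fixed $\delta>0$, and the exit time is bounded below by a multiple of $\e^2\tau^{1/2}e^{A\delta/\e}$. The proof relies on the damping, and the admissible range of $\e$ depends on $\tau$; \cite[Remark 3.5]{FLM2} discusses $\tau$ depending on $\e$. By neglecting the remainder $u-u^\h$, the same paper derives the system
\begin{equation}\label{eq:ODE}
\tau\h''+\h'+\tau\cQ(\h,\h')=\cP(\h).
\end{equation}

For exponentially slow motions, the inertial terms in \eqref{eq:ODE} matter only when $\tau$ is exponentially large. The damping is then too weak to control the remainder. In this paper we treat the whole range $\tau\in(0,\infty)$, with $\e_0$ and all constants independent of $\tau$. We prove three results.

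\emph{The slow channel} (Theorem \ref{thm:main}). Let $\sigma$ be the squared distance of the datum, in the energy norm, from a layered state at rest. We assume only $\sigma\le c_0\e$; a single layer has energy of order $\e$. The mean of $u_1$ need not vanish. Then, until some distance between layers reaches $\delta$,
\[
\|u-u^\h\|_{L^\infty}\le C\e^{-1/2}\sigma^{1/2}e^{-ct/(1+\tau)}+C\e^{-3/2}\bar\alpha(t),
\]
where $\bar\alpha$ is a discounted running maximum of the exponentially small interaction between the layers. Moreover, \eqref{eq:ODE} holds with an explicit bound on the error.

\emph{The exit time} (Theorem \ref{thm:exit}). If one interval dominates the interaction and $\sigma$ is suitably small, then
\begin{equation}\label{eq:T-intro}
T_\e=(1+o(1))\,T_0\,\mathcal T(\tau/T_0).
\end{equation}
Here $T_0$ is the explicit lifetime predicted by $\h'=\cP(\h)$, and $\mathcal T(\nu)$ is the blow-up time of the solution of
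\begin{equation}\label{eq:blow}
\nu x''+x'=e^x,\qquad x(0)=x'(0)=0.
\end{equation}
Thus $T_\e\sim T_0$ if $\tau\ll T_0$, and $T_\e\sim\pi\sqrt{\tau T_0/2}$ if $\tau\gg T_0$.

\emph{Inertial motion} (Theorem \ref{thm:ball}). For $\tau\gtrsim1/\e$, layers with a small initial kinetic energy can travel a distance of order one. They then follow \eqref{eq:ODE} without $\cP$, and the term $\cQ$ is of leading order.

The main difficulty is to control the remainder without damping, for an unlimited time. We use two functionals. The first is the total energy, corrected for the change of mass. It suffices while the potential energy of the layers is close to its maximum at the given mass. The second is a modulated energy, whose growth depends on the length of the path of the layers. A virial inequality shows that this length is bounded in the regime where the second functional is needed.

The modulated energy contains a localized momentum term. We adapt this device from the work of Jendrej, Kowalczyk and Lawrie \cite{JKL} on kinks of wave equations, which builds on \cite{RS}. Our use of the virial inequality is close in spirit to the ejection property in \cite{JL}. The cross term that produces decay is the usual one for damped waves and is also used in \cite{FLM2}. Theorem \ref{thm:ball} is a geodesic approximation in the sense of \cite{St}. For the stability of a single kink of the undamped equation on the line, see \cite{MM}.

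As in \cite{FLM2}, the threshold $\delta$ is fixed, and we do not describe collisions. We also do not determine the order of $T_\e$ in some degenerate configurations; see Remark \ref{rem:limits}.

Section \ref{sec:pre} introduces the layered states. Section \ref{sec:slow} contains the equations of motion and the main theorem. Section \ref{sec:layers} deals with the exit time and the inertial regime.

\section{Preliminaries}\label{sec:pre}
Fix $N\ge1$, $n:=N+1$ and $\delta\in(0,1/n)$. Positive constants $C,c$ depend only on $F,N,\delta$, and $\e$ is small in terms of the same data. We write $\ee$ for any number or function bounded by $Ce^{-c/\e}$. The norm and scalar product of $L^2(0,1)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$, and
\[
\tilde g(x):=\int_0^xg,\qquad \|g\|_\e^2:=\e^2\|g_x\|^2+\|g\|^2,\qquad \|g\|_*^2:=\|\tilde g\|^2+\tilde g(1)^2 .
\]
Recall that $\e\|g\|_{L^\infty}^2\le C\|g\|_\e^2$. We set
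\[
E(u):=\int_0^1\Big[\frac{\e^2}2u_x^2+F(u)\Big]dx,\qquad \mu:=-\e^2u_{xx}+F'(u),
\]
and $F_2(p,g):=F'(p+g)-F'(p)-F''(p)g$.

We take $u_0\in H^3$ with $u_0'(0)=u_0'(1)=0$, and $u_1\in H^1$. The map $u\mapsto F'(u)$ is $C^1$ on $H^1$ and Lipschitz on bounded sets. Hence semigroup theory \cite[Section 6.1]{Pazy} gives a unique solution $(u,u_t)$, continuous in $H^3\times H^1$ and $C^1$ in $H^1\times(H^1)'$. It exists as long as $\|u\|_\e+\|u_t\|_*$ stays bounded; see also \cite{Deb}. With $v:=\tilde u_t$ and $m:=\int_0^1u\,dx$, we have
\begin{equation}\label{eq:sys}
u_t=v_x,\qquad \tau v_t+v=\mu_x,\qquad v(0,t)=0,\quad v(1,t)=m',\qquad \tau m''+m'=0 .
\end{equation}

\subsection{Approximate metastable states}
Given $0<h_1<\dots<h_n<1$, define $h_j$ for all $j\in\mathbb Z$ by $h_{1-j}=-h_j$ and $h_{j+2n}=h_j+2$. Put
\[
l_k:=h_k-h_{k-1},\qquad s_k:=(-1)^k,\qquad \Omega_\delta:=\{\h\in\R^n: l_k>\delta\text{ for all }k\}.
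\]
Let $\omega_1=\omega_{n+1}=\frac12$ and $\omega_k=1$ for $2\le k\le n$, so that $\sum_{k=1}^{n+1}\omega_kl_k=1$. The linear part of the affine map $l_k$ is denoted by $l_k[\cdot]$. In this section $\h\in\Omega_{\delta/2}$.

Let $\Phi$ solve $\Phi'=\sqrt{2F(\Phi)}$ with $\Phi(0)=0$. There are $\kappa_\pm>0$ such that
\[
\Phi(\pm y)=\pm1\mp\kappa_\pm e^{-A_\pm y}+O(e^{-2A_\pm y})\qquad\text{for }y\ge0,
\]
and this expansion can be differentiated three times. Write $A_k,\kappa_k$ for the constants with sign $s_k$, and set
\[
\alpha_k(\h):=2\kappa_k^2A_k^2e^{-A_kl_k/\e},\qquad \alpha(\h):=\max_k\alpha_k(\h).
\]
With $\Phi_j(x):=\Phi(-s_j(x-h_j)/\e)$, define
\[
u^\h:=-1+\sum_{j\le0}(\Phi_j+s_j)+\sum_{j\ge1}(\Phi_j-s_j).
\]
This function is even about $0$ and $1$, and it is close to $s_k$ inside $(h_{k-1},h_k)$. We use this sum of kinks in place of the glued profiles of \cite{CP,FLM2} because it satisfies exact identities.

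For $1\le j\le n$, with congruences taken modulo $2n$, let
\[
U_j:=\frac{\partial u^\h}{\partial h_j}=-\sum_{k\equiv j}\Phi_k'+\sum_{k\equiv1-j}\Phi_k',\qquad
S_j:=\sum_{k\equiv j}\Phi_k'+\sum_{k\equiv1-j}\Phi_k'.
\]
These functions depend on $\h$ only through $h_j$, and
\begin{equation}\label{eq:exact}
\partial_{h_j}\Ut_j=S_j,\quad \partial_{h_j}U_j=\partial_xS_j,\quad \partial_{h_j}S_j=\partial_xU_j,\quad \Ut_j(1)=2s_j,\quad S_j(0)=S_j(1)=0 .
\end{equation}
Fix $\chi\in C_c^\infty(-\delta/8,\delta/8)$ equal to $1$ on $[-\delta/16,\delta/16]$, and let $\chi_j(x):=\chi(x-h_j)$. The exponential decay of $\Phi'$ gives, on $[0,1]$,
\begin{equation}\label{eq:loc}
\begin{gathered}
\|U_j\|_{L^1}+\e^{1/2}\|U_j\|+\e^{3/2}\|\partial_xU_j\|\le C,\qquad \la U_j,U_k\ra=\e^{-1}\|\Phi'\|_{L^2(\R)}^2\delta_{jk}+\ee,\\
S_j=-U_j+\ee,\qquad \chi_jU_k=\delta_{jk}U_j+\ee,\qquad \chi_ju^\h_x=-U_j+\ee .
\end{gathered}
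\end{equation}
The bounds for $U_j$ also hold for $S_j$. Let $r:=-\e^2u^\h_{xx}+F'(u^\h)$ and $V(\h):=E(u^\h)$.

\begin{lem}\label{lem:res}
We have $\|r\|_{L^\infty}+\e\|\partial_{h_j}r\|_{L^\infty}\le C\alpha$ and
\begin{equation}\label{eq:force}
\partial_jV=\la r,U_j\ra=\alpha_j-\alpha_{j+1}+O(\alpha^2/\e).
\end{equation}
\end{lem}
\begin{proof}
Measure lengths in units of $\e$. On $[h_j,h_{j+1}]$ put $s=s_{j+1}$, $A=A_{j+1}$, $\phi_1=\Phi_j-s$ and $\phi_2=\Phi_{j+1}-s$. Then $u^\h=s+\phi_1+\phi_2+\varrho$, where $\varrho$ is the sum of the remaining tails. Each of these tails has crossed a whole interval, so $\varrho=O(\alpha)$. Also $\phi_1\phi_2=O(\alpha)$, and the same bounds hold for the derivatives. The first claim follows from
\[
r=F'(u^\h)-F'(s+\phi_1)-F'(s+\phi_2)-\varrho''
\]
and from the derivative of this formula with respect to $\h$.

By symmetry, $\la r,U_j\ra=-\int_\R r\Phi_j'$. The part of this integral outside $[h_{j-1},h_{j+1}]$ is $O(\alpha^2)$. Let $g:=u^\h-\Phi_j$. Since $\Phi_j'''=F''(\Phi_j)\Phi_j'$,
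\[
\int_{h_j}^{h_{j+1}}r\Phi_j'=\big[g\Phi_j''-g'\Phi_j'\big]_{h_j}^{h_{j+1}}+\int_{h_j}^{h_{j+1}}\phi_1'F_2(s+\phi_1,\phi_2+\varrho).
\]
Let $\phi_0:=-s\kappa_{j+1}e^{-A(x-h_j)}$. The last integrand equals
\[
\phi_0'F_2(s,\phi_2)+O(\alpha^2)=\phi_0'(\phi_2''-A^2\phi_2)+O(\alpha^2)=(\phi_0'\phi_2'-\phi_0''\phi_2)'+O(\alpha^2),
\]
and the interval has length $O(1/\e)$. The boundary terms at $h_{j+1}$ cancel up to $O(\alpha^2)$. At $h_j$ we have $\phi_0''\phi_2-\phi_0'\phi_2'=\alpha_{j+1}+O(\alpha^2)$. Therefore
\[
\int_{h_j}^{h_{j+1}}r\Phi_j'=\alpha_{j+1}+(g'\Phi_j'-g\Phi_j'')(h_j)+O(\alpha^2/\e).
\]
In the same way, the integral over $[h_{j-1},h_j]$ is $-\alpha_j-(g'\Phi_j'-g\Phi_j'')(h_j)+O(\alpha^2/\e)$. Adding the two gives \eqref{eq:force}.
\end{proof}

\begin{lem}\label{lem:coord}
{\rm(i)} If $w\in H^1$ and $\la w,U_j\ra=0$ for all $j$, then $\int_0^1[\e^2w_x^2+F''(u^\h)w^2]\,dx\ge c\|w\|_\e^2$.

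{\rm(ii)} Let $\h^0\in\Omega_{2\delta/3}$, and let $\|u-u^{\h^0}\|_\e^2/\e$ be small enough. Then there is a unique $\h$ with $|\h-\h^0|\le c\e$ such that $w:=u-u^\h$ is orthogonal to all $U_j$. It depends in a $C^1$ way on $u$, and
\[
\e^{-1/2}|\h-\h^0|+\|w\|_\e\le C\|u-u^{\h^0}\|_\e .
\]
\end{lem}
\begin{proof}
(i) On $\R$, the operator $-\partial_y^2+F''(\Phi)$ has the positive null vector $\Phi'$, and its essential spectrum is $[\min A_\pm^2,\infty)$. Hence it is coercive in $H^1$ on the orthogonal complement of $\Phi'$. Take a partition of unity $\sum_{j=0}^n\varphi_j^2=1$ with bounded derivatives, where for $j\ge1$ the function $\varphi_j$ equals $1$ on $[h_j-\delta/16,h_j+\delta/16]$ and is supported within $\delta/8$ of $h_j$. The localization error is $O(\e^2\|w\|^2)$. For $j\ge1$ the function $\varphi_jw$ is orthogonal to $\Phi_j'$ up to $\ee\|w\|$. On the support of $\varphi_0$ we have $F''(u^\h)\ge c$. Summing over $j$ proves (i).

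(ii) The map $\h\mapsto(\la u-u^\h,U_j\ra)_j$ is $O(\e^{-1/2}\|u-u^{\h^0}\|)$ at $\h^0$. By \eqref{eq:exact} and \eqref{eq:loc}, its Jacobian is $-\e^{-1}(\|\Phi'\|^2_{L^2(\R)}\mathrm{Id}+O(\e^{-1/2}\|u-u^\h\|)+\ee)$. Moreover, $\|u^\h-u^{\h^0}\|_\e\le C\e^{-1/2}|\h-\h^0|$. The contraction principle and the implicit function theorem give (ii).
\end{proof}

\subsection{Geometry of the base manifold}
The base manifold is $\{(u^\h,0):\h\in\Omega_\delta\}$. We do not fix the mass $M(\h):=\int_0^1u^\h dx$. By \eqref{eq:exact}, $M$ is affine, and it differs by a constant from $\sum_ks_k\omega_kl_k$. For $\bd\in\R^n$ we write $U_\bd:=\sum_jd_jU_j$, and similarly for other families of functions. The directions that preserve the mass form the space
\[
\B:=\{\bd\in\R^n:\Ut_\bd(1)=0\}.
\]

Define $\zeta_1(\bd):=0$ and $\zeta_{j+1}(\bd):=d_j-\zeta_j(\bd)$. On $(h_{k-1},h_k)\cap[0,1]$ we have
\begin{equation}\label{eq:step}
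\Ut_\bd=-2s_k\zeta_k(\bd)+O\big(|\bd|e^{-c\min_j|x-h_j|/\e}\big),
\end{equation}
and $\B=\{\zeta_{n+1}=0\}$. Consider the bilinear forms
\[
G^\h(\bd,\bm e):=\la\Ut_\bd,\Ut_{\bm e}\ra,\qquad G_0^\h(\bd,\bm e):=4\sum_{k=1}^{n+1}\omega_kl_k\zeta_k(\bd)\zeta_k(\bm e).
\]
The form $G_0$ is uniformly positive definite, with entries $4s_js_k(1-\max\{h_j,h_k\})$. Up to $\ee$, the product $\la S_j,\Ut_k\ra$ equals $-4s_js_k$, $-2$ or $0$ according as $j>k$, $j=k$ or $j<k$. Hence
\begin{equation}\label{eq:G}
G=G_0+O(\e),\qquad \nabla_\h G=\nabla_\h G_0+\ee .
\end{equation}

The vector fields in \eqref{eq:ODE} are $\mathcal P_j:=P_j+P_{j+1}$ and $\mathcal Q_j:=Q_j+Q_{j+1}$, where
\[
P_k(\h):=\frac{\alpha_{k+1}-\alpha_{k-1}}{4l_k},\qquad Q_k(\h,\be):=\frac{\eta_k^2-\eta_{k-1}^2}{2l_k}\qquad(2\le k\le n),
\]
and $P_k=Q_k=0$ for all other $k$.

Let $\h^*$ be obtained from $\h$ by replacing each $l_k$, $1\le k\le n+1$, with the $\omega$-weighted mean of the lengths whose index has the same parity. Then $\h^*$ is an affine function of $M(\h)$, and $M(\h^*)=M(\h)$. Put $\alpha_k^*:=\alpha_k(\h^*)$ and
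\[
D:=\e\sum_{k=1}^{n+1}\frac{\omega_k}{A_k}(\alpha_k-\alpha_k^*),\qquad
\Pi:=\sum_{k=2}^n|\alpha_{k+1}-\alpha_{k-1}|,\qquad \beta:=\e^{-2}\alpha(\h^*)^2 .
\]
Thus $D$ measures how far the potential energy lies below its maximum at the same mass, and $\Pi$ measures the force.

If $N=1$, the middle interval is the only one of its phase, and $\alpha_2$ does not contribute to $D$ or $\Pi$. We therefore set $\mathcal K:=\{1,3\}$ if $N=1$, $\mathcal K:=\{1,\dots,n+1\}$ if $N\ge2$, and $\hat\alpha:=\max_{k\in\mathcal K}\alpha_k$.

\begin{lem}\label{lem:D}
We have
\begin{gather}
0\le D\le C\e\Pi\le C\e\hat\alpha,\qquad \Pi^2\le C\e^{-1}\hat\alpha D,\qquad \beta\le\e^{-2}\alpha^2\le C\beta+\ee D,\label{eq:D1}\\
V(\h^*)-V(\h)=D+O(\alpha^2/\e),\qquad |\nabla D|\le C\Pi .\label{eq:D2}
\end{gather}
Moreover, $|\nabla V(\h)-\nabla V(\h^*)|$ and $|\bd\cdot\nabla V(\h)|$, for unit vectors $\bd\in\B$, are at most $C(\Pi+\alpha^2/\e)$.
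\end{lem}
\begin{proof}
Write $\alpha_k=\alpha_k^*e^{x_k}$. The weighted sum of the $x_k$ over each parity class vanishes, so
\[
D=\e\sum_k\frac{\omega_k}{A_k}\alpha_k^*(e^{x_k}-1-x_k)\ge0 .
\]
The number $\alpha_k^*$ lies between the extreme values of $\alpha_j$ in its class, so $|\alpha_k-\alpha^*_k|\le\Pi$. This gives the first bound in \eqref{eq:D1}. The second follows from $(e^x-1)^2\le C\max\{1,e^x\}(e^x-1-x)$. The third follows from $\alpha(\h^*)\le\alpha\le C(\alpha(\h^*)+D/\e)$.

Let $V_0:=-\e\sum_k\omega_k\alpha_k/A_k$. Then $D=V_0(\h^*)-V_0(\h)$, and $\nabla V=\nabla V_0+O(\alpha^2/\e)$ by \eqref{eq:force}. On the segment from $\h$ to $\h^*$ the function $\alpha$ is at most $\alpha(\h)$. Since $\alpha_k^*$ is constant on each parity class, we have $\nabla D=\nabla V_0(\h^*)-\nabla V_0(\h)=O(\Pi)$, and $\bd\cdot\nabla V_0(\h^*)=0$ for $\bd\in\B$. The remaining claims follow.
\end{proof}

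\section{Slow dynamics near the base manifold}\label{sec:slow}
\subsection{Equations of motion}
Consider a time interval on which
\[
u=u^{\h(t)}+w,\qquad \h\in\Omega_{3\delta/4},\qquad \la w,U_j\ra=0,\qquad \|w\|_\e^2\le c_1\e .
\]
The small constant $c_1$ is fixed in Lemma \ref{lem:J}; the constants $C$ before that point do not depend on it. We introduce the corrected tangent vectors
\[
Z_j:=\Ut_j-\chi_jw .
\]
The form $\la\Ut_\bd,Z_{\bm e}\ra$ equals $G_0(\bd,\bm e)+O(\e^{1/2}|\bd||\bm e|)$, so it is coercive. Hence there are unique $\bb,\bq\in\R^n$ such that
\begin{equation}\label{eq:dec}
v=\Ut_\bb+z,\qquad \tilde w=\Ut_\bq+\psi,
\end{equation}
where $z$ and $\psi$ vanish at $x=0,1$ and are orthogonal to $Z_\bd$ for all $\bd\in\B$. They satisfy
\[
|\bb|+\|z\|\asymp\|v\|+|m'|,\qquad |\bq|+\|\psi\|_{L^\infty}+\e^{1/2}\|\psi_x\|\le C\|w\| .
\]
The \emph{corrected position} $\bx$ and the \emph{corrected velocity} $\be$ are defined by
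\[
\bx:=\h+\bq,\qquad \be-\bb\in\B,\qquad G^\bx(\be,\bd)=\la v,Z_\bd\ra\quad\text{for all }\bd\in\B .
\]
Then $\bx\in\Omega_{\delta/2}$ and $M(\bx)=m$. From now on $\alpha,\alpha_k,D,\Pi,\beta$ are evaluated at $\bx(t)$, unless another argument is shown. We use the quantities
\begin{gather*}
W:=\|w\|_\e^2+\tau\|z\|^2,\qquad K:=\tau|\bb|^2,\qquad \cN:=W+K,\qquad X:=K^2+\e^{-2}\alpha^2,\\
R:=|\bb|^2+\|z\|^2\le\cN/\tau,\qquad B:=|\bb|+\e^{-1/2}\|z\| .
\end{gather*}
Our standing assumption is
\begin{equation}\label{eq:stand}
\cN\le c_1\e .
\end{equation}
It implies
\begin{equation}\label{eq:B}
\sqrt\tau B\le2\sqrt{c_1},\qquad \tau|\bb|B\le K+\sqrt{c_1W}.
\end{equation}

On the segment from $\h$ to $\bx$, the function $\alpha$ is at most $C\alpha(\bx)+\e^2\|w\|^2$. Indeed, its values there are comparable if $\|w\|\le\e$, and otherwise they are all smaller than $\e^2\|w\|^2$. We use this fact without further mention. Since $\|w\|_{L^\infty}^2\le Cc_1$, Lemmas \ref{lem:res} and \ref{lem:coord} give
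\begin{equation}\label{eq:coer}
c\|w\|_\e^2-C\alpha^2\le E(u)-V(\bx)\le C\|w\|_\e^2+C\alpha^2,\qquad \la\mu,w\ra\ge c\|w\|_\e^2-C\alpha^2 .
\end{equation}

Let $\ba:=\tau\bb'+\bb$. Since $\Ut_\bb(1)=m'$, we have $\ba\in\B$. From \eqref{eq:sys}, \eqref{eq:exact} and \eqref{eq:loc} we obtain
\begin{align}
w_t&=z_x+U_{\bb-\h'},\label{eq:w}\\
\tau z_t+z&=\mu_x-\Ut_\ba-\tau\textstyle\sum_jb_jh_j'S_j,\label{eq:z}\\
\psi_t&=z+\Ut_{\bb-\bx'}-\textstyle\sum_jq_jh_j'S_j,\label{eq:psi}\\
\partial_tZ_j&=b_jS_j-\chi_jz_x+h_j'\chi_j'w+\ee|\bb-\h'|=-\chi_jv_x+h_j'\chi_j'w+\ee|\h'| .\label{eq:Z}
\end{align}
Evaluating \eqref{eq:psi} at $x=1$ shows that $\bb-\bx'\in\B$.

\begin{prop}\label{prop:motion}
Let $f_j:=\la\mu,\partial_xZ_j\ra$. Under \eqref{eq:stand},
\begin{gather}
|\h'|\le CB,\qquad |\h'-\bb|\le C\e^{-1/2}(\|z\|+\|w\||\bb|),\label{eq:h'}\\
|\be-\bb|\le C\|w\||\bb|,\qquad |\bx'-\bb|+|\bx'-\be|\le C\|w\|B,\qquad |\bx'|\le C\sqrt R,\label{eq:xi'}\\
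\bm f=\nabla V(\bx)+O(W+\e^{-2}\alpha^2),\label{eq:f}\\
|\ba|+\tau|\la z,\partial_tZ_j\ra|\le C(\alpha+K+\sqrt{c_1W}),\label{eq:a}\\
|\tau\be'+\be+\tau\cQ(\bx,\be)-\cP(\bx)|\le C\big(\e\Pi+\e K+\sqrt{KW}+W+\e^{-2}\alpha^2\big).\label{eq:eta}
\end{gather}
\end{prop}
\begin{proof}
Differentiating $\la w,U_j\ra=0$ gives
\[
\la U_{\h'-\bb},U_j\ra=-\la z,\partial_xU_j\ra+h_j'\la w,\partial_xS_j\ra .
\]
Hence $|\h'-\bb|\le C\e^{-1/2}(\|z\|+\|w\||\h'|)$. Since $c_1$ is small, \eqref{eq:h'} follows.

For $\bd\in\B$ we have $\la v,Z_\bd\ra=\la\Ut_\bb,Z_\bd\ra=G^\bx(\bb,\bd)+O(\|w\||\bb||\bd|)$, which bounds $\be-\bb$. Differentiating $\la\psi,Z_\bd\ra=0$ gives
\[
\la\Ut_{\bb-\bx'},Z_\bd\ra=\sum_jq_jh_j'\la S_j,Z_\bd\ra-\la\psi,\partial_tZ_\bd\ra .
\]
The right side is $O(\|w\|B|\bd|)$, by the first form of \eqref{eq:Z} and the bound $|\la\psi,\chi_jz_x\ra|\le C\e^{-1/2}\|w\|\|z\|$. This proves \eqref{eq:xi'}.

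Next we estimate $f_j$. The linearized operator $-\e^2\partial_x^2+F''(u^\h)$ maps $U_j$ to $\partial_{h_j}r$. Therefore
\[
\la\mu,U_j\ra=\partial_jV(\h)+\la w,\partial_{h_j}r\ra+\la F_2(u^\h,w),U_j\ra .
\]
Write $\mu=r-\e^2w_{xx}+F'(u)-F'(u^\h)$, and note that
\[
(F'(u)-F'(u^\h))w_x=\big(F(u)-F(u^\h)-F'(u^\h)w\big)_x-F_2(u^\h,w)u^\h_x .
\]
Integration by parts gives
\[
\la\mu,(\chi_jw)_x\ra=\la r,(\chi_jw)_x\ra-\la F_2(u^\h,w),\chi_ju_x^\h\ra+O(\|w\|_\e^2).
\]
Subtract the two identities. The terms with $F_2$ cancel up to $\ee\|w\|^2$, by \eqref{eq:loc}. The terms with $r$ are $O(\e^{-1}\alpha(\h)\|w\|_\e)$. Finally, \eqref{eq:force} allows us to replace $\h$ by $\bx$ in $\nabla V$. This proves \eqref{eq:f}.

By \eqref{eq:Z} and \eqref{eq:B},
\[
\tau|\la z,\partial_tZ_j\ra|\le C\big(\sqrt{KW/\e}+W+\ee\sqrt W\big)\le C\sqrt{c_1W}.
\]
Differentiating $\la z,Z_\bd\ra=0$ for $\bd\in\B$ gives
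\[
\la\Ut_\ba,Z_\bd\ra=-\bd\cdot\bm f-\tau\sum_jb_jh_j'\la S_j,Z_\bd\ra+\tau\la z,\partial_tZ_\bd\ra ,
\]
and \eqref{eq:a} follows.

It remains to prove \eqref{eq:eta}. Put $\zeta_k:=\zeta_k(\be)$. The second form of \eqref{eq:Z} and \eqref{eq:step} give
\begin{equation}\label{eq:vZ}
\begin{aligned}
\tau\la v,\partial_tZ_j\ra&=\frac\tau2\int_0^1\chi_j'v^2dx+O(\ee K+\sqrt{KW}+W)\\
&=2\tau(\zeta_j^2-\zeta_{j+1}^2)+O(\ee K+\sqrt{KW}+W).
\end{aligned}
\end{equation}
Applying $\tau\frac d{dt}+1$ to the definition of $\be$, we get, for $\bd\in\B$,
\[
G^\bx(\tau\be'+\be,\bd)=-\bd\cdot\bm f+\tau\la v,\partial_tZ_\bd\ra-\tau(\bx'\cdot\nabla G)(\be,\bd).
\]
For $2\le k\le n$ choose $\bd$ with $d_{k-1}=d_k=1$ and all other entries zero, so that $\zeta_i(\bd)=\delta_{ik}$. We have $\tau|\be||\bx'-\be|\le C\sqrt{KW}$ by \eqref{eq:xi'}. Up to an error of the size allowed in \eqref{eq:eta}, the right side is therefore
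\[
\alpha_{k+1}-\alpha_{k-1}+2\tau(\zeta_{k-1}^2-\zeta_{k+1}^2)-4\tau(\eta_k-\eta_{k-1})\zeta_k=4l_k(P_k-\tau Q_k).
\]
Here we used \eqref{eq:G} and $\eta_j=\zeta_j+\zeta_{j+1}$. Since $\tau\be'+\be\in\B$, we have $\tau\zeta_{n+1}'+\zeta_{n+1}=0$ and $|\tau\be'+\be|\le C(\Pi+\cN+\e^{-2}\alpha^2)$. Replacing $G$ by $G_0$ thus produces an admissible error, and it turns the left side into $4l_k(\tau\zeta_k'+\zeta_k)$. This proves \eqref{eq:eta}.
\end{proof}

\subsection{Main result}
Given $\h^0\in\Omega_\delta$, we measure the initial datum by
\[
\sigma:=\|u_0-u^{\h^0}\|_\e^2+\tau\|u_1\|_*^2+\e^{-2}\alpha(\h^0)^2 .
\]
The last term is exponentially small. Let $\gamma:=c_2/(1+\tau)$, where $c_2\in(0,\frac12)$ is a small constant. Define
\[
\bar\alpha(t):=\max_{0\le s\le t}e^{-\gamma(t-s)/2}\alpha(\bx(s)),\qquad \cW(t):=\sigma e^{-\gamma t}+\e^{-2}\bar\alpha(t)^2,
\]
and define $\bar\Pi$ in the same way as $\bar\alpha$.

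\begin{thm}\label{thm:main}
Let $F\in C^4(\R)$ satisfy \eqref{eq:F}, and let $N\ge1$ and $\delta\in(0,1/(N+1))$. There are $\e_0,c_0,c_2,C>0$, depending only on $F,N,\delta$, with the following property. Assume that
\[
0<\e<\e_0,\qquad 0<\tau<\infty,\qquad \h^0\in\Omega_\delta,\qquad \sigma\le c_0\e .
\]
Then the solution of \eqref{eq:hyp}--\eqref{eq:bc} and the $C^1$ functions $\h,\bx,\be$ are defined up to the first time $T_\e\in[0,\infty]$ at which $\h\notin\Omega_\delta$, and $|\h(0)-\h^0|\le C\sqrt{\e\sigma}$. For $0\le t<T_\e$,
\begin{gather}
\|u-u^\h\|_\e^2+\e\|u-u^\h\|_{L^\infty}^2+\tau\|\tilde u_t-\Ut_\be\|^2+|\h-\bx|^2\le C\cW,\label{eq:main1}\\
\tau|\be|^2\le C\big(\cW+\min\{D,\tau\bar\Pi^2\}\big).\label{eq:main2}
\end{gather}
Moreover, the layers satisfy \eqref{eq:ODE} in the following sense:
\begin{gather}
|\h'|+\cW^{-1/2}|\bx'-\be|\le C\big(|\be|+\sqrt{\cW/(\e\tau)}\big),\label{eq:main3}\\
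|\tau\be'+\be+\tau\cQ(\bx,\be)-\cP(\bx)|\le C\big(\e\Pi+\e\tau|\be|^2+|\be|\sqrt{\tau\cW}+\cW\big).\label{eq:main4}
\end{gather}
\end{thm}

The bounds \eqref{eq:main1} and \eqref{eq:main2} define the slow channel. The solution can leave it only through $\partial\Omega_\delta$.

\begin{rem}
Let $\tau$ be fixed. After a time $C(1+\tau)/\e$, the speed $|\bx'|$ is exponentially small, and after a further time of the same order $\cW\le C\e^{-2}\alpha^2$. From then on both bounds in \eqref{eq:old} hold for our profiles $u^\h$, with $\e^{-3/2}$ in place of $\e^{-5/2}$ and $\e^{-2}$.
\end{rem}

The proof rests on four differential inequalities, all obtained under \eqref{eq:stand}. The first one produces the decay.

\begin{lem}\label{lem:J}
If $c_1$ is small enough, then $J:=\tau\la z,\tilde w-Z_\bq\ra$ satisfies $|J|\le C\sqrt\tau\,W$ and
\[
J'\le-c\|w\|_\e^2+C(1+\tau)\|z\|^2+C(K^2+\alpha^2).
\]
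\end{lem}
\begin{proof}
The function $\varphi:=\tilde w-Z_\bq$ vanishes at $x=0,1$, and $\|\varphi\|_{L^\infty}\le C\|w\|$. This gives the bound on $J$. By \eqref{eq:w},
\[
\varphi_t=z+Z_{\bb-\bx'}+\sum_j(b_j-h_j')\chi_jw-\sum_jq_j\partial_tZ_j,
\]
and $z$ is orthogonal to $Z_{\bb-\bx'}$. Also $\la\mu_x,\varphi\ra=-\la\mu,w\ra+\bq\cdot\bm f$. Using \eqref{eq:z}, \eqref{eq:B}, \eqref{eq:f} and \eqref{eq:a}, we find
\[
J'\le-\la\mu,w\ra+\tau\|z\|^2+C\|w\|\big(\|z\|+\alpha+K+\sqrt{c_1W}\big).
\]
The claim follows from \eqref{eq:coer} and Young's inequality.
\end{proof}

The second one is the virial inequality. It expresses that unequal intervals of the same phase tend to become more unequal.

\begin{prop}\label{prop:virial}
For every constant $\lambda\ge0$ there is a $C^1$ function $I_\lambda(t)$ with $|I_\lambda|\le C|\bb|$ such that, whenever $W\le\lambda+\alpha$,
\begin{equation}\label{eq:virial}
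\tau I_\lambda'+I_\lambda\ge c\Pi-C\big(\cN+\e^{-2}\alpha(\lambda+\alpha)\big).
\end{equation}
\end{prop}
\begin{proof}
Let $\phi(x):=x/\sqrt{1+x^2}$, $\rho:=(\lambda+\sum_{k=1}^{n+1}\alpha_k)/\e$ and $x_{jk}:=(l_j(\bx)-l_k(\bx))/\rho$. Define
\[
I_\lambda:=\sum\omega_j\omega_k\,\phi(x_{jk})\,(l_j-l_k)[\be],
\]
where the sum runs over the pairs $1\le j<k\le n+1$ of equal parity.

Consider first the terms of $\tau I_\lambda'$ in which the derivative falls on $\phi(x_{jk})$. Put $p:=(l_j-l_k)[\be]$ and $p_1:=(l_j-l_k)[\bx'-\be]-x_{jk}\rho'$. Up to the weights, such a term equals
\[
\frac\tau\rho\phi'(x_{jk})(p+p_1)p\ge-\frac\tau{4\rho}\phi'(x_{jk})p_1^2\ge-\frac{C\tau}\rho\big(|\bx'-\be|^2+|\rho'|^2\big),
\]
because $0\le(1+x^2)\phi'(x)\le1$. By \eqref{eq:xi'}, $\tau|\bx'-\be|^2\le CW\cN/\e\le C\rho\cN$. Also $|\rho'|\le C\e^{-2}\alpha\sqrt R$, so $\tau|\rho'|^2\le C\rho\cN$. These terms are therefore at least $-C\cN$.

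In the remaining terms of $\tau I_\lambda'+I_\lambda$, the vector $\be$ is replaced by $\tau\be'+\be$. By \eqref{eq:eta}, this equals $\cP+O(\e\Pi+\cN+\e^{-2}\alpha^2)$. Let $g_j:=\sum_k\omega_k\phi(x_{jk})$, summed over all $k\in\{1,\dots,n+1\}$ with the parity of $j$. The contribution of $\cP$ is
\[
\sum_{j=1}^{n+1}\omega_jg_j\,l_j[\cP]=\sum_{j=1}^n(g_j-g_{j+1})\mathcal P_j=\sum_{k=2}^n(g_{k-1}-g_{k+1})\frac{\alpha_{k+1}-\alpha_{k-1}}{4l_k}.
\]
Within a parity class, $g_j$ increases with $l_j$ and $\alpha_j$ decreases. So every summand is nonnegative. If $|l_{k-1}-l_{k+1}|\ge\rho$, then $|g_{k-1}-g_{k+1}|\ge\phi(1)/2$. Otherwise $|\alpha_{k+1}-\alpha_{k-1}|\le C\alpha\rho/\e$. The sum is thus at least $c\Pi-C\alpha\rho/\e$, which proves \eqref{eq:virial}.
\end{proof}

The third inequality concerns the total energy. When $m'\ne0$ this energy is not monotone, and we use the virial inequality to absorb the work done by the change of mass.

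\begin{prop}\label{prop:total}
Let $c_2$ be small, let $\hat\gamma\in\{0,\gamma\}$, and assume $W\le\lambda+\alpha$ for a constant $\lambda\ge0$. There is a $C^1$ function $\cG(t)$ such that
\begin{gather}
c\cN-C\e^{-2}\alpha^2\le\cG+D\le C\cN+C\e^{-2}\alpha^2,\label{eq:G0}\\
\cG'\le-cR+(C_1|m'|-2\hat\gamma)\cG+C(\hat\gamma+|m'|)\beta+\e\lambda|m'|,\label{eq:G1}\\
(\cG+D)'\le(C_1|m'|-2\hat\gamma)(\cG+D)+C(\hat\gamma+|m'|)\e^{-2}\alpha^2+\e\lambda|m'|+C\Pi^2 .\label{eq:G2}
\end{gather}
\end{prop}
\begin{proof}
Let $\bd^*$ be the constant vector such that $(\bx^*)'=m'\bd^*$ for every motion; then $Z_{\bd^*}(1)=1$. Put $p:=\la v,Z_{\bd^*}\ra$. By \eqref{eq:sys},
\[
\frac d{dt}\Big(E(u)+\frac\tau2\|v\|^2\Big)=-\|v\|^2+m'\mu(1,t).
\]
Integrating $(\mu Z_{\bd^*})_x$ over $(0,1)$ gives
\[
\mu(1,t)=\bd^*\cdot\bm f+\tau p'+p-\tau\la v,\partial_tZ_{\bd^*}\ra .
\]
Define
\[
\cG:=E(u)-V(\bx^*)+\frac\tau2\|v\|^2-\tau m'p-C_2\tau|m'|I_\lambda+C_3\tau(m')^2+\frac\theta{1+\tau}J .
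\]
Since $\tau m''=-m'$, we obtain
\begin{align*}
\cG'={}&-\|v\|^2+2m'p+2C_2|m'|I_\lambda-2C_3(m')^2+\frac\theta{1+\tau}J'\\
&+m'\big[\bd^*\cdot(\bm f-\nabla V(\bx^*))-\tau\la v,\partial_tZ_{\bd^*}\ra\big]-C_2|m'|(\tau I_\lambda'+I_\lambda).
\end{align*}
The square bracket is $O(\Pi+\cN+\e^{-2}\alpha^2)$, by \eqref{eq:f}, \eqref{eq:vZ} and Lemma \ref{lem:D}. By \eqref{eq:virial}, we can fix $C_2$ so that the second line is at most
\[
|m'|\big(-\Pi+C\cN+C\e^{-2}\alpha^2+\e\lambda\big).
\]
We have $|p|+|I_\lambda|\le C(\|v\|+|m'|)$. So we can fix $C_3$ such that the first four terms of $\cG'$ add up to at most $-cR$, and such that the four terms of $\cG$ with the factor $\tau$ add up to a quantity comparable to $\tau R$.

Take $\theta=0$ if $\hat\gamma=0$, and $\theta>0$ small otherwise. Then \eqref{eq:G0} follows from \eqref{eq:coer} and \eqref{eq:D2}. Note that $K^2/(1+\tau)\le\e R$ and $\cN=\|w\|_\e^2+\tau R$. Hence Lemma \ref{lem:J} gives
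\[
\cG'\le-cR-\frac{c\theta}{1+\tau}\cN+\frac{C\theta}{1+\tau}\alpha^2+|m'|\big(-\Pi+C\cN+C\e^{-2}\alpha^2+\e\lambda\big).
\]
If $c_2$ is small, \eqref{eq:G0} turns this into
\[
\cG'\le-cR-|m'|\Pi+(C_1|m'|-2\hat\gamma)(\cG+D)+C(\hat\gamma+|m'|)\e^{-2}\alpha^2+\e\lambda|m'| .
\]
Now \eqref{eq:G1} follows from $D\le C\e\Pi$ and $\e^{-2}\alpha^2\le C\beta+\ee D$. The bound \eqref{eq:G2} follows from $|D'|\le C\Pi\sqrt R$.
\end{proof}

The fourth inequality separates the remainder from the kinetic energy of the layers. It is essential that its growth rate contains no factor $1/\e$.

\begin{prop}\label{prop:mod}
Let $\tau\ge1$, let $c_2$ be small, and put $\vartheta:=\sqrt{(K+D+\alpha^2)/\tau}$. There is a $C^1$ function $\cF(t)$ such that $cW-CX\le\cF\le CW+CX$ and
\begin{equation}\label{eq:mod}
\cF'\le(C\vartheta-2\gamma)\cF+C(\vartheta+\gamma)X .
\end{equation}
\end{prop}
\begin{proof}
Let $\Gamma_j:=\la\chi_jw,z\ra$ and $\Sigma_j:=\la S_j,\psi\ra$, and define
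\[
\cF_0:=E(u)-V(\bx)+\frac\tau2\|z\|^2+\tau\,\bb\cdot\bm\Gamma+\tau\sum_jb_j^2\Sigma_j .
\]
The last two terms are $O(\sqrt KW+K\|w\|)$. By \eqref{eq:coer}, $\cF_0$ satisfies the two-sided bound in the statement.

Since $\ba\in\B$, we have $\la\Ut_\ba,z\ra=\ba\cdot\bm\Gamma$. Thus \eqref{eq:z} gives
\begin{equation}\label{eq:m1}
\frac d{dt}\Big(E(u)+\frac\tau2\|z\|^2\Big)=-\|z\|^2+\la\mu,U_\bb\ra-\ba\cdot\bm\Gamma-\tau\sum_jb_jh_j'\la S_j,z\ra .
\end{equation}
By \eqref{eq:w}, \eqref{eq:z} and \eqref{eq:loc},
\begin{equation}\label{eq:m2}
\tau\Gamma_j'=-\Gamma_j-\la\mu,(\chi_jw)_x\ra-\tau(b_j-h_j')\la S_j,z\ra+O(W+X).
\end{equation}
Indeed, the terms left out of \eqref{eq:m2} are, up to sign,
\[
\tau h_j'\la\chi_j'w,z\ra,\quad \tau\la\chi_jz_x,z\ra,\quad \ee\tau|\bb-\h'|\|z\|,\quad \la\chi_jw,\Ut_\ba\ra,\quad \tau\sum_kb_kh_k'\la\chi_jw,S_k\ra .
\]
The first three are $O(W)$, by \eqref{eq:B}, integration by parts and \eqref{eq:h'}, respectively. The fourth is $O(W+X)$ by \eqref{eq:a}. So is the fifth, by \eqref{eq:B} and because $\la w,U_j\ra=0$ implies $|\la\chi_jw,S_k\ra|\le\ee\|w\|$.

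We have $(\tau\,\bb\cdot\bm\Gamma)'=(\ba-\bb)\cdot\bm\Gamma+\tau\,\bb\cdot\bm\Gamma'$. When this is added to \eqref{eq:m1}, the terms with $\ba$ and $\h'$ cancel. The result is
\begin{equation}\label{eq:m3}
-\|z\|^2+\bb\cdot\bm f-2\,\bb\cdot\bm\Gamma-\tau\sum_jb_j^2\la S_j,z\ra+O(|\bb|(W+X)).
\end{equation}

Next, \eqref{eq:psi}, \eqref{eq:exact} and $\psi_x=w-U_\bq$ give
\[
\Sigma_j'=\la S_j,z\ra+\la S_j,\Ut_{\bb-\bx'}\ra-\sum_kq_kh_k'\la S_j,S_k\ra+h_j'\la U_j,U_\bq\ra .
\]
By \eqref{eq:loc}, the last two terms cancel up to $\ee\|w\|B$. Hence $\Sigma_j'=\la S_j,z\ra+O(\|w\|B)$. Using $\tau\bb'=\ba-\bb$, \eqref{eq:B} and \eqref{eq:a}, we get
\begin{equation}\label{eq:m4}
\frac d{dt}\Big(\tau\sum_jb_j^2\Sigma_j\Big)=\tau\sum_jb_j^2\la S_j,z\ra+O\big(|\bb|(W+X)+|\bb|^2\|w\|\big).
\end{equation}
Finally, $\bb-\bx'\in\B$. So \eqref{eq:xi'}, \eqref{eq:f} and Lemma \ref{lem:D} give
\begin{equation}\label{eq:m5}
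|\bb\cdot\bm f-\bx'\cdot\nabla V(\bx)|\le C|\bb|(W+X)+C\e^{-1/2}(\Pi+\alpha^2/\e)\|w\|\|z\|\le C\vartheta(W+X).
\end{equation}
In the last step we used $\Pi^2/\e\le D$, which follows from \eqref{eq:D1}.

Since $\tau\ge1$, we have $|\bb\cdot\bm\Gamma|\le C|\bb|W$. Combining \eqref{eq:m3}--\eqref{eq:m5}, we arrive at
\[
\cF_0'\le-\|z\|^2+C\vartheta(W+X)+C\tau^{-1}K\|w\| .
\]
Let $\cF:=\cF_0+\theta J/(1+\tau)$ with $\theta>0$ small. Lemma \ref{lem:J} and Young's inequality give
\[
\cF'\le C\vartheta(W+X)-\frac{cW}{1+\tau}+\frac{CX}{1+\tau},
\]
and \eqref{eq:mod} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the total energy.} By Lemma \ref{lem:coord}, the decomposition exists at $t=0$, and $\cN(0)+\e^{-2}\alpha(\bx(0))^2\le C\sigma$. Put $\lambda:=\sigma/\e$. Consider the maximal time interval on which $\h\in\Omega_\delta$, $\cN<c_1\e$ and $W<\lambda+\alpha$.

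The mass $m=M(\bx)$ is bounded, and $m'(s)=m'(0)e^{-s/\tau}$ with $\gamma\le1/(2\tau)$. Hence
\[
\int_0^te^{\gamma s}|m'(s)|\,ds\le2|m(t)-m(0)|\le C .
\]
Apply Gronwall's lemma to \eqref{eq:G1} with $\hat\gamma=\gamma$, and use \eqref{eq:G0} and \eqref{eq:D1}. We obtain
\begin{equation}\label{eq:N1}
\cN\le C(\cW^*+D),\qquad\text{where}\quad \cW^*(t):=\sigma e^{-\gamma t}+\max_{0\le s\le t}e^{-\gamma(t-s)}\beta(s)\le\cW(t).
\end{equation}
Each $\alpha_k^*$ is a monotone function of $m$, hence of time. So $\beta(s)\le\beta(0)+\beta(t)$ for $s\le t$, and \eqref{eq:N1} gives $\cN\le C(\sigma+\e\alpha)$. For small $c_0$ and $\e$, this strictly improves both assumptions on $\cN$ and $W$. The solution and its decomposition therefore continue up to $T_\e$, and \eqref{eq:N1} holds on $[0,T_\e)$.

In the same way, \eqref{eq:G2} gives
\begin{equation}\label{eq:N2}
\cN\le C(\cW+\tau\bar\Pi^2).
\end{equation}
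Together with \eqref{eq:N1}, this proves \eqref{eq:main2}. In view of Proposition \ref{prop:motion}, all the other claims follow from
\begin{equation}\label{eq:W}
W\le C\cW .
\end{equation}
For $\tau\le1$, this is a consequence of \eqref{eq:N2}.

\emph{Step 2: the length of the path.} Let $\tau\ge1$ and fix $t<T_\e$. If $D(t)\le\cW^*(t)$, then \eqref{eq:N1} gives \eqref{eq:W} at time $t$. Otherwise, let $t_1\ge0$ be minimal such that $D>\cW^*$ on $(t_1,t]$. Either $t_1=0$ or $D(t_1)=\cW^*(t_1)$, so in both cases $W(t_1)\le C\cW(t_1)$.

On $[t_1,t]$, \eqref{eq:N1} and \eqref{eq:D1} give
\[
\cN+\e^{-2}\alpha^2\le CD\le C\e\Pi .
\]
In particular $W\le\alpha$, and $I:=I_0$ satisfies $\tau I'+I\ge c\Pi$. Put $y:=\sqrt{D/\tau}$. Then
\[
|I|+|\bx'|+\vartheta\le Cy,\qquad \Pi\ge c\tau y^2/\e,\qquad |y'|\le C\Pi/\tau ,
\]
where the last bound comes from $|D'|\le C\Pi|\bx'|$. Let $y_0:=C_4\e/\tau$ with $C_4$ large. Where $y\ge y_0$, the term $I$ is small compared with $\Pi$. Therefore
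\begin{equation}\label{eq:eject}
I'\ge c\big(|y'|+y^2/\e\big)\qquad\text{where }y\ge y_0 .
\end{equation}

Consider a component of $\{s\in[t_1,t]:y(s)>y_0\}$ that contains neither $t_1$ nor $t$. At both of its ends $y=y_0$, and hence $|I|\le Cy_0$. By \eqref{eq:eject}, the total variation of $y$ on this component is at most $Cy_0$. So $y\le Cy_0$ on it.

At most two components remain. Since $e^{-C/\e}\le\beta\le D\le1$, the number $y_1:=\min_{[t_1,t]}y$ satisfies $|I|/y_1\le e^{C/\e}$. By \eqref{eq:eject},
\[
\frac d{ds}\operatorname{arsinh}\frac I{y_1}=\frac{I'}{\sqrt{I^2+y_1^2}}\ge\frac{cy}\e .
\]
The function being differentiated is bounded by $C/\e$, so $\int y\,ds\le C$ on each of these components. We have shown that
\begin{equation}\label{eq:length}
\vartheta\le C\e\gamma+\vartheta_1\quad\text{on }[t_1,t],\qquad\text{with }\vartheta_1\ge0\text{ and }\int_{t_1}^t\vartheta_1\,ds\le C .
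\end{equation}

\emph{Step 3: the modulated energy.} On $[t_1,t]$ we have $K\le CD\le C\alpha$, so $X\le C\e^{-2}\alpha^2\le C\cW$. For small $\e$, \eqref{eq:mod} and \eqref{eq:length} give
\[
\cF(t)\le Ce^{-\frac32\gamma(t-t_1)}\cW(t_1)+C\int_{t_1}^te^{-\frac32\gamma(t-s)}(\gamma+\vartheta_1)\cW(s)\,ds .
\]
Since $e^{-\gamma(t-s)}\cW(s)\le\cW(t)$, the right side is at most $C\cW(t)$. This proves \eqref{eq:W}.
\end{proof}

\section{Layer dynamics}\label{sec:layers}
In this section we consider families of solutions as $\e\to0$. The parameter $\tau>0$ may depend on $\e$.

\subsection{The exit time}
The initial position $\h^0$ may also depend on $\e$. Put
\[
\hat\alpha_0:=\hat\alpha(\h^0),\qquad \Theta:=\frac\e{\hat\alpha_0}+\sqrt{\frac{\e\tau}{\hat\alpha_0}} .
\]
For $i\in\mathcal K$ let
\[
\Lambda_i:=\frac1{4\omega_i}\sum_{\substack{k=i\pm1\\ 2\le k\le n}}\frac1{l_k(\h^0)}>0 .
\]

\begin{thm}\label{thm:exit}
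Let $\h^0\in\Omega_{\delta'}$ for a fixed $\delta'>\delta$, let $\tau=\tau(\e)>0$ be arbitrary, and assume
\begin{equation}\label{eq:small}
\sigma=o\Big(\e\hat\alpha_0+\frac{\e^2}{1+\tau}\Big),\qquad \alpha(\h^0)^2=o(\e^3\hat\alpha_0).
\end{equation}
The second condition is automatic for $N\ge2$. Then the following hold as $\e\to0$.
\begin{enumerate}
\item[(i)] $T_\e\ge c\Theta$.
\item[(ii)] If $\Pi(\h^0)\ge c_*\hat\alpha_0$ for a fixed $c_*>0$, then $T_\e\le C(c_*)\Theta$.
\item[(iii)] Suppose that there is $i\in\mathcal K$ such that $\alpha_k(\h^0)=o(\alpha_i(\h^0))$ for all $k\in\mathcal K\setminus\{i\}$. Then
\[
T_\e=(1+o(1))\,T_0\,\mathcal T(\tau/T_0),\qquad T_0:=\frac\e{A_i\Lambda_i\alpha_i(\h^0)},
\]
where $\mathcal T(\nu)$ is the blow-up time of \eqref{eq:blow}.
\end{enumerate}
\end{thm}

The proof compares the motion with \eqref{eq:blow} while the displacement is $O(\e)$, and then shows that the remaining time is negligible. We use the kernel $k(t):=1-e^{-t/\tau}$, for which $\int_0^tk\asymp t^2/(t+\tau)$.

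\begin{lem}\label{lem:ode}
Let $\varkappa>0$. Suppose that $x\in C^2([t_0,t_1))$ satisfies $\tau x''+x'\ge\varkappa e^x$, with $x(t_0)\ge0$ and $x'(t_0)\ge0$. Then
\[
t_1-t_0\le C\big(\varkappa^{-1}+\sqrt{\tau/\varkappa}\big)e^{-x(t_0)/2}.
\]
\end{lem}
\begin{proof}
We have $x'\ge0$, and hence $x(t+s)\ge x(t)+\varkappa e^{x(t)}\int_0^sk$. So, starting from time $t$, the function $x$ increases by $1$ within a time $C(\varkappa^{-1}+\sqrt{\tau/\varkappa})e^{-x(t)/2}$. These times are summable.
\end{proof}

The lemma gives $\mathcal T(\nu)\le C(1+\sqrt\nu)$. The opposite bound $\mathcal T(\nu)\ge c(1+\sqrt\nu)$ holds because the solution of \eqref{eq:blow} satisfies $x(t)\le Ct^2/(t+\nu)$ as long as $x\le1$.

\begin{prop}\label{prop:upper}
In the setting of Theorem \ref{thm:main}, put
\[
D_0:=D(\bx(0)),\qquad \Theta_0:=\frac{\e^2}{D_0}+\e\sqrt{\frac\tau{D_0}},\qquad Y(t):=\frac1\e\int_0^tk(t-s)\Pi(s)\,ds .
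\]
There is $C_5$ such that, if $D_0\ge C_5\sigma$, then $T_\e-t\le C\Theta_0e^{-cY(t)}$ for $0\le t<T_\e$.
\end{prop}
\begin{proof}
Let $C_6\ge1$ be chosen below, and consider $t<\min\{T_\e,C_6\Theta_0\}$. Then $\min\{t,\tau\}\le2C_6\e\sqrt{\tau/D_0}$. Since $|\bb(0)|\le C\sqrt{\sigma/\tau}$, we have
\begin{equation}\label{eq:drift}
\big(|m'(0)|+|I_0(0)|\big)\min\{t,\tau\}\le\e
\end{equation}
if $C_5$ is large in terms of $C_6$. Thus $|m-m(0)|\le\e$ and $\beta\le C\sigma$. None of the constants below depends on $C_5$ or $C_6$.

Take $\cG$ from Proposition \ref{prop:total} with $\hat\gamma=0$ and $\lambda=\sigma/\e$. By \eqref{eq:G1}, for a suitable $C$ the function $\mathcal U:=-\cG-C\sigma$ satisfies $\mathcal U'\ge cR+C_1|m'|\,\mathcal U$. By \eqref{eq:G0}, $\mathcal U(0)\ge D_0/2$ if $C_5$ is large. Hence $\mathcal U\ge D_0/2$ and $\mathcal U'\ge cR$. Now \eqref{eq:G0} and \eqref{eq:D1} give $\mathcal U\le CD$, and then $\cN+\e^{-2}\alpha^2\le CD$. As in the proof of Theorem \ref{thm:main}, $I:=I_0$ satisfies
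\[
\tau I'+I\ge c\Pi,\qquad I^2\le CR,\qquad \tau I^2\le CD .
\]
For small $\theta>0$, the function $\mathcal U_1:=\mathcal U+\theta\tau I_+^2$ therefore satisfies $\mathcal U_1\le CD\le C\e\Pi$ and
\[
\mathcal U_1'\ge cR+2\theta I_+(c\Pi-I)\ge cI_+\Pi\ge c\,\e^{-1}I_+\,\mathcal U_1 .
\]
Integrating $\tau I'+I\ge c\Pi$ twice and using \eqref{eq:drift}, we get $\int_0^tI\ge c\e Y(t)-\e$. It follows that $\mathcal U_1\ge cD_0e^{cY}$, and so
\[
\tau Y''+Y'=\Pi/\e\ge c\,\e^{-2}D_0e^{cY},\qquad Y\ge0,\quad Y'\ge0 .
\]
Lemma \ref{lem:ode}, applied to a multiple of $Y$, gives $\min\{T_\e,C_6\Theta_0\}-t\le C\Theta_0e^{-cY(t)}$. Choose $C_6$ larger than this last constant $C$. Taking $t=0$ shows that the minimum is $T_\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
\emph{Step 1: an integral equation.} By \eqref{eq:small} we have $\cW=o(\e^2)$. Hence $|\h-\bx|=o(\e)$ and $|\bx(0)-\h^0|=o(\e)$. Fix $L\ge1$, and consider the times $t\le L\Theta$ such that $|\bx-\h^0|\le L\e$ on $[0,t]$. Such times are smaller than $T_\e$. We claim that, uniformly for these times,
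\begin{equation}\label{eq:volt}
\bx(t)=\h^0+\int_0^tk(t-s)\cP(\bx(s))\,ds+o(\e).
\end{equation}
In the proof of this claim, constants may depend on $L$.

We have $\Pi\le C\hat\alpha_0$ and $\e^{-2}\bar\alpha^2=o(\e\hat\alpha_0)$. By \eqref{eq:N1} and \eqref{eq:eta},
\begin{equation}\label{eq:err}
\cN+|\tau\be'+\be-\cP(\bx)|\le C(\sigma e^{-\gamma t}+\e\hat\alpha_0).
\end{equation}
Put $t_*:=\min\{\Theta,1+\tau\}$ and $k_*:=t_*/(1+\tau)$. Then $\min\{1,t/\tau\}\le Ck_*$, so $k\le Ck_*$. The definition of $\Theta$ and \eqref{eq:small} give
\begin{equation}\label{eq:scales}
k_*\Theta\asymp\e/\hat\alpha_0,\qquad \sigma t_*k_*=o(\e^2).
\end{equation}

Integrating the equation for $\be$ twice, we find three error terms in \eqref{eq:volt}. The first is $\tau k(t)\be(0)$, which is $O(\sqrt{\sigma t_*k_*})=o(\e)$. The second comes from \eqref{eq:err} and is at most $Ck_*(\sigma t_*+\e\hat\alpha_0\Theta)\le C\e^2$. The third is $\int_0^t(\bx'-\be)$.

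To bound it, integrate \eqref{eq:G1} with $\hat\gamma=0$ to get $\int_0^tR\le C(\sigma+\e\hat\alpha_0)$. Since also $R\le\cN/\tau$, we have
\[
\int_0^tR\le Ck_*(\sigma+\e\hat\alpha_0)\le Ck_*\e^2 .
\]
By \eqref{eq:xi'}, \eqref{eq:err} and \eqref{eq:scales},
\[
\Big(\int_0^t|\bx'-\be|\Big)^2\le\frac C\e\int_0^tW\int_0^tR\le C\e k_*(\sigma t_*+\e\hat\alpha_0\Theta)\le C\e^3 .
\]
This proves \eqref{eq:volt}. With $L=1$ it gives $|\bx(t)-\h^0|\le C\hat\alpha_0t^2/(t+\tau)+o(\e)$. The right side is smaller than $\e$ for $t\le c\Theta$, which proves (i).

\emph{Step 2: reduction to $\sigma=o(\e\hat\alpha_0)$.} Let $\Xi:=\e/((1+\tau)\hat\alpha_0)$, so that $\sigma=o(\e\hat\alpha_0(1+\Xi))$. Passing to subsequences, we may assume that $\Xi$ is bounded or tends to infinity. In the first case there is nothing to do.

In the second case let $t_0:=\gamma^{-1}\log\Xi=o(\Theta)$. By \eqref{eq:volt}, $\h(t_0)=\h^0+o(\e)$. By \eqref{eq:N2}, $\cN(t_0)=o(\e\hat\alpha_0)$. We may therefore restart at time $t_0$. This changes $\Theta$ and $T_0$ only by factors $1+o(1)$, which does not affect the claims (see the end of Step 3 for $\mathcal T$).

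Under the hypothesis of (ii), \eqref{eq:D1} gives $D_0\ge c\,c_*^2\e\hat\alpha_0$. Proposition \ref{prop:upper} then applies and proves (ii).

\emph{Step 3: the asymptotic formula.} The hypothesis of (iii) implies that of (ii). Note that $l_i[\cP]=\omega_i^{-1}(P_{i+1}-P_{i-1})$. Put $x:=A_i(l_i(\h^0)-l_i(\bx))/\e$, so that $\alpha_i(\bx)=\hat\alpha_0e^x$. In the range of Step 1,
\[
\cP(\bx)=\hat\alpha_0e^x\bm p+o(\hat\alpha_0),
\]
where $\bm p$ is a bounded vector, independent of time, with $l_i[\bm p]=-\Lambda_i$. Hence \eqref{eq:volt} gives
\begin{equation}\label{eq:x}
x(t)=\frac1{T_0}\int_0^tk(t-s)e^{x(s)}ds+o(1),\qquad |\bx-\h^0|\le C\e x+o(\e),\qquad Y\ge cx-o(1),
\end{equation}
with $C,c$ independent of $L$.

Let $\bar x$ solve the first equation in \eqref{eq:x} without the error term. Then $\bar x(T_0\,\cdot)$ solves \eqref{eq:blow} with $\nu=\tau/T_0$. So $\bar x$ blows up at the time $\bar T:=T_0\mathcal T(\tau/T_0)\asymp\Theta$. Fix $L_0\ge1$, let $t_1$ be the time at which $\bar x=L_0$, and take $L$ large in terms of $L_0$.

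By \eqref{eq:scales}, the kernel $k/T_0$ is at most $C/\Theta$ on $[0,\bar T]$. Gronwall's lemma gives $x-\bar x=o(1)$ as long as $t\le t_1$, $x\le L_0+1$ and $|\bx-\h^0|\le L\e$. By \eqref{eq:x}, the last two conditions cannot fail before $t_1$. Hence $t_1<T_\e$ and $Y(t_1)\ge cL_0-o(1)$. Proposition \ref{prop:upper} and Lemma \ref{lem:ode} yield
\[
0<T_\e-t_1\le C\Theta e^{-cL_0},\qquad 0<\bar T-t_1\le C\Theta e^{-L_0/2}.
\]
Since $L_0$ is arbitrary, $T_\e/\bar T\to1$. The same comparison shows that multiplying $T_0$ by $1+o(1)$ multiplies $\bar T$ by $1+o(1)$, as was used in Step 2.
\end{proof}

\begin{rem}\label{rem:limits}
Suppose that $\Pi(\h^0)=o(\hat\alpha_0)$, which means that the intervals of the dominant phase have equal lengths up to $o(\e)$. Then (i) still holds, but we have no matching upper bound. For $N=1$, the second condition in \eqref{eq:small} excludes a middle interval so short that $\alpha_2^2$ competes with $\hat\alpha_0$. Theorem \ref{thm:main} applies in both cases.
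\end{rem}

\subsection{Comparison with the classic equation and the inertial regime}
The equation $x'=e^x$ with $x(0)=0$ blows up at time $1$. The equation $x''=e^x$ with zero data blows up at time
\[
\int_0^\infty\frac{dx}{\sqrt{2(e^x-1)}}=\frac\pi{\sqrt2}.
\]
Continuous dependence on bounded ranges of $x$, together with Lemma \ref{lem:ode}, therefore gives $\mathcal T(\nu)\to1$ as $\nu\to0$ and $\mathcal T(\nu)\sim\pi\sqrt{\nu/2}$ as $\nu\to\infty$. Under the hypotheses of Theorem \ref{thm:exit}(iii), we conclude that
\[
T_\e\sim T_0\quad\text{if }\tau\ll T_0,\qquad\qquad T_\e\sim\pi\sqrt{\tau T_0/2}\quad\text{if }\tau\gg T_0 .
\]
So the relaxation has no effect on the lifetime at leading order unless $\tau$ is exponentially large.

For example, let $F(u)=\frac14(u^2-1)^2$, for which $A_\pm=\sqrt2$ and $\kappa_\pm=2$. If the unique shortest interval has index $i\in\{3,\dots,N\}$, then
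\[
T_0=\frac\e{4\sqrt2}\,\frac{l_{i-1}l_{i+1}}{l_{i-1}+l_{i+1}}\,e^{\sqrt2\,l_i/\e}.
\]

If the layers have an initial velocity, inertia becomes visible already for $\tau$ of order $1/\e$.

\begin{thm}\label{thm:ball}
Fix $\h^0\in\Omega_\delta$ and $\be^0\in\R^n\setminus\{0\}$. Let $\tau$ and $\mathsf v>0$ depend on $\e$, put $K_0:=\tau\mathsf v^2$, and assume that
\[
\frac1{\tau\mathsf v}\to\mathsf b\in[0,\infty),\qquad \sup_{\Omega_{\delta/2}}\alpha=o(K_0),\qquad \sigma\le c_0\e .
\]
Assume also that, with $U_{\be^0}$ evaluated at $\h^0$,
\[
\|u_0-u^{\h^0}\|_\e^2+\tau\|u_1-\mathsf vU_{\be^0}\|_*^2=o(K_0).
\]
Let $\bm H:[0,S]\to\Omega_\delta$ solve
\begin{equation}\label{eq:geo}
\bm H''+\mathsf b\bm H'+\cQ(\bm H,\bm H')=0,\qquad \bm H(0)=\h^0,\quad \bm H'(0)=\be^0 .
\end{equation}
Then $T_\e>S/\mathsf v$ for small $\e$. Moreover, $\h(s/\mathsf v)\to\bm H(s)$ and $\be(s/\mathsf v)/\mathsf v\to\bm H'(s)$, uniformly for $s\in[0,S]$.
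\end{thm}
\begin{proof}
We have $\sigma\asymp K_0\le C\e$, where constants now also depend on $\be^0$, $\mathsf b$ and $S$. Since $\tau K_0=(\tau\mathsf v)^2\ge c$, it follows that $\tau\ge1$. Lemma \ref{lem:coord} and \eqref{eq:dec} give $W(0)=o(K_0)$ and $\be(0)=\mathsf v\be^0+o(\mathsf v)$.

By \eqref{eq:N1}, $\cN\le CK_0$ on $[0,T_\e)$. Hence $\vartheta+\gamma\le C\mathsf v$ and $X=o(K_0)$. Proposition \ref{prop:mod} then gives $W=o(K_0)$ for $t<\min\{T_\e,2S/\mathsf v\}$. For these times, \eqref{eq:xi'} and \eqref{eq:eta} yield
\[
\bx'=\be+o(\mathsf v),\qquad \tau\be'+\be+\tau\cQ(\bx,\be)=o(K_0).
\]
In the variable $s=\mathsf vt$, the pair $(\bx,\be/\mathsf v)$ is bounded and solves the first order form of \eqref{eq:geo} up to $o(1)$. Gronwall's lemma and $|\h-\bx|=o(1)$ complete the proof.
\end{proof}

For $\be^0=(1,\dots,1)$ the term $\cQ$ vanishes along the solution of \eqref{eq:geo}, and all layers translate together. If $\mathsf b$ is small, they reach $\partial\Omega_\delta$ in a time $O(1/\mathsf v)$; this follows by applying Theorem \ref{thm:ball} with a smaller $\delta$. For instance, if $\tau=\e^{-2}$, there are data with $\sigma=O(\e^2)$ that leave $\Omega_\delta$ in a time $O(\e^{-2})$. They obey Theorem \ref{thm:main}, but their lifetime is not exponentially long. Hence the factor $1/(1+\tau)$ in \eqref{eq:small} cannot be omitted.

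\end{document}
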